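\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{\mathbb F}
\newcommand{\cM}{\mathcal M}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\def\Z#1{{\bf Z}(#1)}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\nor#1#2{{\bf N}_{#1}(#2)}

\title{The normality problem for Cayley graphs on abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
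A Cayley digraph $\Cay(A,S)$ is \emph{normal} if $A$ is a normal subgroup of its automorphism group. We characterize the normal Cayley digraphs on every finite abelian group. There are exactly three obstructions to normality: two kinds of wreath structure, already familiar from circulants, and non-affine automorphisms that are quadratic on the cosets of a subgroup of index at most $2$. We also show that, in the absence of the two wreath structures, every automorphism splits over the Sylow subgroups of $A$, and the number of automorphisms is bounded by a polynomial in $|A|$ whose degree depends only on the rank of $A$.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, groups and digraphs are finite and $A$ is an abelian group, written additively. Its \emph{rank} is the least size of a generating set. For $S\subseteq A$, the \emph{Cayley digraph} $\Gamma=\Cay(A,S)$ has vertex-set $A$ and an arc $(x,y)$ whenever $y-x\in S$. It is a graph when $S=-S$, so everything below applies to graphs too.

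We identify $A$ with the group of translations $t_a:x\mapsto x+a$. A permutation of $A$ is \emph{affine} if it normalizes $A$, that is, if it is a group automorphism followed by a translation. The affine automorphisms of $\Gamma$ form the group $A\rtimes\Aut(A,S)$, where $\Aut(A,S)$ is the stabilizer of $S$ in $\Aut(A)$. Following Xu~\cite{Xu}, we call $\Gamma$ \emph{normal} if it has no other automorphisms.

Dobson, Spiga and Verret~\cite{DSV} proved a conjecture of Babai and Godsil~\cite{BaGo} by showing that almost all Cayley graphs and digraphs on abelian groups have the smallest possible automorphism group. In particular, almost all of them are normal. The corresponding asymptotic questions for arbitrary groups have since been settled by Morris and Spiga~\cite{MS} and by Xia and Zheng~\cite{XZ}.

These results leave open the problem, going back to~\cite{Xu}, of saying \emph{which} Cayley digraphs are normal. For abelian groups, answers are known in special cases. Groups of prime order are covered by a theorem of Burnside, groups of order $p^2$ by Dobson and Witte~\cite{DW}, and $\mathbb Z_p^3$ by Dobson and Kov\'acs~\cite{DK}. Cyclic groups were dealt with by Evdokimov and Ponomarenko~\cite{EP}, using the work of Leung and Man~\cite{LM} on Schur rings (see also~\cite{BDM,Li05}). There are also lists of the exceptions of small valency, beginning with~\cite{BFSX}. For arbitrary $A$ and $S$, the closest results that we know of are~\cite[Theorems~4.2 and~4.3]{DSV}, which assume that $\Aut(A,S)\leq\{\pm1\}$.

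In this paper we solve the problem for all abelian groups. We need two notions, taken from~\cite{DSV} and~\cite{BDM} with small changes.

\begin{definition}\label{def:wreath}
Let $\Gamma=\Cay(A,S)$.
\begin{enumerate}
\item $\Gamma$ is a \emph{generalized wreath} digraph if $S\setminus K$ is a union of $H$-cosets for some subgroups $0<H\leq K<A$. It is a \emph{proper} generalized wreath digraph if these can be chosen with $|H|$ prime and $|H|\,|A:K|>4$.
\item $\Gamma$ is of \emph{deleted wreath type} if $A=L\oplus K$, where $|L|\geq5$ is prime, and $S\setminus K=(L\setminus\{0\})+T$ for some $T\subseteq K$.
\end{enumerate}
\end{definition}

When $|A|$ is odd, every generalized wreath digraph is proper, and the answer can be read off from $S$.

\begin{theorem}\label{th:odd}
Let $A$ be an abelian group of odd order. Then $\Gamma=\Cay(A,S)$ is non-normal if and only if one of the following holds:
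\begin{enumerate}
\item $\Gamma$ is a generalized wreath digraph;
\item $\Gamma$ is of deleted wreath type;
\item $A$ is the additive group of a commutative ring with $A^2\neq0$ and $A^3=0$ such that $s+sA\subseteq S$ for every $s\in S$.
\end{enumerate}
\end{theorem}

In the third case, $x\mapsto x+x^2/2$ is a non-affine automorphism. To include groups of even order we allow slightly more general maps. For a function $f$ on $A$, put $\Delta_af(x)=f(x+a)-f(x)$. We say that $f$ is \emph{quadratic on the cosets of $K\leq A$} if $\Delta_a\Delta_b\Delta_cf=0$ for all $a,b,c\in K$.

\begin{theorem}\label{th:all}
Let $A$ be an abelian group. Then $\Gamma=\Cay(A,S)$ is non-normal if and only if one of the following holds:
\begin{enumerate}
\item $\Gamma$ is a proper generalized wreath digraph;
\item $\Gamma$ is of deleted wreath type;
\item $\Gamma$ has a non-affine automorphism that is quadratic on the cosets of a subgroup of index at most $2$.
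\end{enumerate}
\end{theorem}

Index $2$ cannot be dispensed with, as the complete graph on $\mathbb Z_4$ shows. In many situations the third case disappears.

\begin{corollary}\label{cor:two}
Suppose that $A$ has odd order and rank at most $2$, or that $\Aut(A,S)$ has no non-trivial normal $p$-subgroup for any prime $p$ dividing $|A|$. Then $\Cay(A,S)$ is normal unless it is a proper generalized wreath digraph or is of deleted wreath type.
\end{corollary}

For circulants, the results of~\cite{EP,Li05} also describe the automorphism group outside the generalized wreath case. Our last theorem is a counterpart for all abelian groups. We write $A_p$ for the Sylow $p$-subgroup of $A$ and $A_{p'}$ for its complement.

\begin{theorem}\label{th:structure}
Let $A$ be an abelian group of order $n$ and rank $r$, and let $\Gamma$ be a Cayley digraph on $A$ that is not a proper generalized wreath digraph.
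\begin{enumerate}
\item Every automorphism of $\Gamma$ acts coordinatewise on $A=\bigoplus_pA_p$, that is, $\Aut(\Gamma)\leq\prod_p\Sym(A_p)$.
\item There is a decomposition $A=L_1\oplus\cdots\oplus L_k\oplus C$, with $k\geq0$ and each $|L_i|\geq5$ prime, such that $\Sym(L_1)\times\cdots\times\Sym(L_k)$ is a normal subgroup of $\Aut(\Gamma)$ of index at most $n^{2^{cr}}$. Here $c$ is an absolute constant.
\end{enumerate}
\end{theorem}

If $k>0$ then $\Gamma$ is of deleted wreath type. Example~\ref{ex} shows that the exponent of $n$ must grow exponentially with $r$.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes notation and collects some tools. Section~\ref{sec:nowreath} describes the permutation groups that contain an abelian regular subgroup and have no wreath structure. In Section~\ref{sec:nonnormal} we analyse a minimal group in which such a subgroup fails to be normal. The results stated above are deduced in Section~\ref{sec:app}.

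\subsection{A few comments}
The plan of passing to a minimal overgroup of $A$, in which any two conjugates of $A$ generate the whole group, comes from~\cite[Section~3]{DSV}. There the normalizer of $A$ is assumed to be $A$ or generalized dihedral. Without this assumption a further configuration appears, in which the conjugates of $A$ act as elations of a partial spread. Our treatment of it borrows arguments from the work of Ostrom~\cite{Ostrom} and Hering~\cite{Hering} on translation planes.

The classification of the finite simple groups enters only through Theorem~\ref{th:Li}. We do not attempt to describe the full automorphism group of a proper generalized wreath digraph.

\section{Preliminaries}\label{sec:prelim}
Let $A\leq G\leq\Sym(A)$, with permutations acting on the left. We write $x\sim y$ if $x$ and $y$ lie in the same orbit of the stabilizer $G_0$. Thus
\begin{equation}\label{eq:diff}
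g(y)-g(x)\sim y-x\qquad\text{for all }g\in G\text{ and }x,y\in A.
\end{equation}
Recall that $A$ is its own centralizer in $\Sym(A)$. Every block system of $G$ consists of the cosets of a subgroup of $A$. The same is true of the orbits of any group normalized by $A$.

A \emph{wreath pair} for $G$ is a pair $(H,K)$ with $0<H\leq K<A$ such that $x\sim x+h$ for all $x\in A\setminus K$ and $h\in H$. It is \emph{proper} if $|H|$ is prime and $|H|\,|A:K|>4$. A wreath pair with $|A:K|\geq3$ gives a proper one by shrinking $H$. A wreath pair for $G$ is also one for every overgroup of $G$.

We write $O_p(G)$ for the largest normal $p$-subgroup of $G$, $F(G)$ for the Fitting subgroup, and $E(G)$ for the product of the components. We shall use the fact that $F(G)E(G)$ contains its centralizer in $G$.

\begin{theorem}[Li~{\cite[Theorem~1.1]{Li03}}]\label{th:Li}
Let $P$ be a primitive group, not of affine type, with an abelian regular subgroup $X$. Then $P$ has socle $T^l$ in product action of degree $m^l$, where $l\geq1$ and $T$ is a non-abelian simple $2$-transitive group of degree $m$. Moreover $X=X_1\times\cdots\times X_l$, where $X_i$ acts regularly on the $i$th coordinate and trivially on the others, and one of the following holds:
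\begin{itemize}
\item $T=\Alt(m)$;
\item $T=\PSL(d,q)$, $m=(q^d-1)/(q-1)$, and each $X_i$ is cyclic, being a Singer subgroup of $\PGL(d,q)$ unless $(d,q)=(2,8)$;
\item $(T,X_i)$ is $(\PSL(2,11),\mathbb Z_{11})$, $(M_{11},\mathbb Z_{11})$, $(M_{12},\mathbb Z_2^2\times\mathbb Z_3)$ or $(M_{23},\mathbb Z_{23})$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{lem:selfcent}
If $l=1$ in Theorem~$\ref{th:Li}$, then $X$ is its own centralizer in $\Aut(T)$.
\end{lemma}
\begin{proof}
As $X$ is its own centralizer in $\Sym(m)$, we need only consider automorphisms of $T$ not induced by $\Sym(m)$. These exist in four cases. For $\Alt(6)$ they change the cycle type of a $6$-cycle. In $\PGL(2,11)$ a subgroup of order $11$ is self-centralizing. In $\Aut(M_{12})$ the centralizer of a fixed-point-free element of order $3$ is $\mathbb Z_3\times\Sym(4)$ (see~\cite{ATLAS}), and $X$ is self-centralizing there.

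Finally, let $T=\PSL(d,q)$ with $d\geq3$ and $q=p^f$. An automorphism outside $\mathrm{P\Gamma L}(d,q)$ that normalizes $X$ acts on it as $x\mapsto x^{-p^j}$, with $0\leq j<df$. If this action is trivial, then $m$ divides both $p^j+1$ and $p^{df-j}+1$. This is impossible because $m>q^{d/2}+1$.
\end{proof}

For an affine permutation $f$, we denote its linear part by $1+\nu_f$. Then $\nu_f(x)$, viewed as a translation, is the commutator $ft_xf^{-1}t_x^{-1}$. The next lemma is the correspondence of Caranti, Dalla Volta and Sala~\cite{CDS}.

\begin{lemma}\label{lem:ring}
Let $B$ be an abelian regular group of affine permutations of $A$. Let $b_u$ be the element of $B$ with $b_u(0)=u$, and put $ux=\nu_{b_u}(x)$. This product makes $A$ a commutative associative ring, and $b_u(x)=u\circ x$, where $u\circ x=u+x+ux$. If $A$ normalizes $B$, then $A^3=0$.
\end{lemma}
\begin{proof}
The formula for $b_u$ is clear, and $ux$ is additive in $x$. Since $u\circ v=b_ub_v(0)$ is symmetric, so is $uv$. The linear parts of $b_u$ and $b_v$ commute, so $u(vx)=v(ux)$, and associativity follows. If $A$ normalizes $B$, then $t_{ux}\in[B,A]\leq B$. Hence $t_{ux}$ commutes with $b_v$, that is, $v(ux)=0$.
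\end{proof}

\begin{lemma}\label{lem:quad}
Let $g\in\Sym(A)$ and $K\leq A$. Suppose that $g_a=gt_ag^{-1}$ is affine for every $a\in K$. Then $\Delta_a\Delta_b\Delta_cg=\nu_{g_b}\nu_{g_a}\Delta_cg$ for all $a,b,c\in K$.
\end{lemma}
\begin{proof}
We have $\Delta_cg(x+b)=g_b(g(x+c))-g_b(g(x))=(1+\nu_{g_b})\Delta_cg(x)$. Thus $\Delta_b\Delta_cg=\nu_{g_b}\Delta_cg$. Now apply $\Delta_a$ and use this identity again.
\end{proof}

\section{Abelian regular subgroups without wreath pairs}\label{sec:nowreath}
We begin with an example showing how large a group without wreath pairs can be. Digraphs of this shape were used for a different purpose by Muzychuk~\cite{Muz}.

\begin{example}\label{ex}
Let $d\geq3$, let $p>4d$ be prime, and let $V=\FF_p^d$ with the standard scalar product. For $1\leq i\leq2d-1$, put $v_i=(1,i,\ldots,i^{d-1})$; any $d$ of these vectors form a basis. Let $A=V\oplus V$ and let $S$ be the union of the sets
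\[S_i=\{(\pm v_i,y): v_i\cdot y=0\}.\]

Suppose that $\Gamma=\Cay(A,S)$ is a generalized wreath graph or is of deleted wreath type. Then there are $h\neq0$ and $K<A$ such that, for every $s\in S\setminus K$, at least $p-1$ points of $s+\langle h\rangle$ lie in $S$. If $S_i\not\subseteq K$, this forces $h=(0,y)$ with $v_i\cdot y=0$, which can happen for at most $d-1$ values of $i$. But any $d$ of the sets $S_i$ generate $A$, a contradiction.

On the other hand, let $c:V\to V$ be a homogeneous polynomial map of degree $d-1$ such that, for each $i$, the derivative of $v_i\cdot c$ along $v_i$ vanishes. Then $(x,y)\mapsto(x,y+c(x))$ is an automorphism of $\Gamma$. Counting equations, these maps form a space of dimension at least
\[d\binom{2d-2}{d-1}-(2d-1)\binom{2d-3}{d-2}=\binom{2d-3}{d-2}.\]
So $\Gamma$ is not normal, and the third case is needed in Theorems~\ref{th:odd} and~\ref{th:all}. Moreover, with $n=|A|$ and $r=2d$, we have $|\Aut(\Gamma)|\geq n^{2^{r-O(\log r)}}$.
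\end{example}

\emph{For the rest of this section, $A$ has rank $r$, and $A\leq G\leq\Sym(A)$ is a group with no proper wreath pair.}

\begin{lemma}\label{lem:module}
Let $Y\leq A$. Let $\cM$ be a translation-invariant additive group of functions $A\to Y$, each constant on the cosets of $Y$, such that $x+c(x)-c(0)\sim x$ for all $c\in\cM$ and $x\in A$. Let $q$ be a prime and let $I$ be the augmentation ideal of $\FF_q[A]$. Then $I^{2r}$ annihilates $\cM[q]=\{c\in\cM:qc=0\}$, and $A_{q'}$ acts trivially on the Sylow $q$-subgroup of $\cM$.
\end{lemma}
\begin{proof}
The functions in $\cM[q]$ take values in $Y[q]=\{y\in Y:qy=0\}$, a vector space of dimension at most $r$. For $x\in A$, let $U_x=\{c(x)-c(0):c\in\cM[q]\}$. By translation-invariance, this subspace contains all values of $\Delta_xc$ for $c\in\cM[q]$. For $U\leq Y[q]$, let $\cM_U$ be the submodule of functions with values in $U$. We show by induction that $I^{2\dim U}\cM_U=0$, the case $U=0$ being trivial.

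Let $0\neq y\in U$ and let $K=\langle x\in A: y\notin U_x\rangle$. Note that $Y\leq K$. If $K<A$, then $(\langle y\rangle,K)$ is a wreath pair, and so $q=2=|A:K|$. In either case $I^2$ lies in the kernel of $\FF_q[A]\to\FF_q[A/K]$. This kernel is the ideal generated by the $\Delta_x$ with $y\notin U_x$. Each such $\Delta_x$ maps $\cM_U$ into $\cM_{U\cap U_x}$, and $U\cap U_x<U$. This completes the induction.

It follows that $A$ acts unipotently on $\cM[q]$, so $A_{q'}$ centralizes $\cM[q]$. By coprime action~\cite[Theorem~5.2.4]{Gor}, it centralizes the Sylow $q$-subgroup of $\cM$.
\end{proof}

The lemma applies, in particular, to any subgroup of $G$ that is normalized by $A$, commutes with $Y$ and fixes each coset of $Y$. Indeed, the elements of such a group have the form $x\mapsto x+c(x)$, composition adds the functions $c$, and the last hypothesis follows from~\eqref{eq:diff}.

\begin{lemma}\label{lem:coprime}
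For every prime $q$, the group $A_{q'}$ centralizes $O_q(G)$. In particular, $F(G)A$ is nilpotent.
\end{lemma}
\begin{proof}
The orbits of $R=O_q(G)$ are the cosets of a subgroup of $A_q$. By Lemma~\ref{lem:module} with $Y=A_q$, the group $A_{q'}$ centralizes $\cent R{A_q}$. By Thompson's $P\times Q$ lemma~\cite[Theorem~5.3.4]{Gor}, it centralizes $R$. Thus $F(G)A$ is the direct product of the groups $O_q(G)A_q$.
\end{proof}

\begin{proposition}\label{prop:comp}
Let $L$ be a component of $G$. Then $A=Y\oplus C$, where $|Y|\geq5$ is prime and $L$ is a $2$-transitive subgroup of $\Sym(Y)$, acting on the first coordinate only.
\end{proposition}
\begin{proof}
Let $D$ be the product of the $A$-conjugates of $L$. We may assume that $G=DA$, and we are free to replace $L$ by an $A$-conjugate. The orbits of $D$ are the cosets of a subgroup $Y\neq0$. Choose $Y'<Y$ maximal such that its cosets form a block system for $G$.

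The stabilizer $DY$ of the block $Y$ induces a primitive group $P$ on $Y/Y'$. The image of $D$ is a perfect transitive normal subgroup of $P$. Its centre is trivial, since otherwise it would be transitive and so self-centralizing. Hence this image is a direct product of non-abelian simple groups, and is the socle $T^l$ of Theorem~\ref{th:Li}. Since $Y$ normalizes each simple factor and $P$ is primitive, $l=1$. So exactly one component of $D$ acts non-trivially on $Y/Y'$, and we may assume that it is $L$. Put $K=\nor AL$, so that $Y\leq K$, and put $m=|Y/Y'|\geq5$.

The kernel of $D$ on $A/Y'$ contains no component, so it is central in $D$. It contains $[Y',D]$. As $D$ is perfect, the three subgroups lemma shows that $Y'$ centralizes $D$. A component acting trivially on $(z+Y)/Y'$ therefore induces an abelian group on $z+Y$, and so fixes $z+Y$ pointwise. Thus $t_zLt_z^{-1}$ is transitive on each coset of $Y$ in $z+K$ and fixes all other points. In particular,
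\begin{equation}\label{eq:outside}
x\sim x+y\qquad\text{for all }x\in A\setminus K\text{ and }y\in Y.
\end{equation}

Let $C=\cent KL$, which is also the kernel of the action of $K$ on $L/\Z L\cong T$. By Lemma~\ref{lem:selfcent}, $K=Y+C$, and clearly $Y\cap C=Y'$. So $J=LK$ acts on the set $K$, commutes with $C$, and induces the $2$-transitive group $P$ on $K/C\cong Y/Y'$.

\smallskip
\noindent\textsc{Claim.} $Y'=0$.
\smallskip

If $T=\PSL(2,11)$ and $m=11$, then the stabilizer of the block $Y'$ in $L$ is $\Alt(5)$ or $\SL(2,5)$. This group is perfect, is transitive on $Y'$ and commutes with $Y'$, so $Y'=0$. In all other cases, $P$ is $3$-transitive or is $\PGL(d,q)$ with $d\geq3$.

For $x\in K\setminus C$, let $H$ be the group of those $c\in C$ for which $x+c$ lies in the $J_0$-orbit of $x$. It does not depend on $x$, since $J_0$ commutes with $C$ and is transitive on the non-zero cosets of $C$. Also $H\leq Y$, since $J_0$ acts trivially on $K/Y$. If $H\neq0$, then by~\eqref{eq:outside} we have a wreath pair $(H,C)$ with $|A:C|\geq5$. Hence $H=0$.

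Fix a $J$-orbit of pairs of points of $K$ lying in different cosets of $C$. As $H=0$, it defines a bijection $\tau_{uv}:u\to v$ commuting with $C$ for any two distinct cosets $u,v\in K/C$. For distinct $u,v,w$, define $\gamma(u,v,w)\in C$ by $\tau_{vw}\tau_{uv}=\tau_{uw}+\gamma(u,v,w)$. Then $\gamma$ is constant on $P$-orbits, and for any four distinct cosets
\[\gamma(u,v,w)+\gamma(u,w,z)=\gamma(v,w,z)+\gamma(u,v,z).\]
It follows that $\gamma$ is constant. This is clear if $P$ is $3$-transitive. Otherwise there are two orbits, the collinear and the non-collinear triples, and we take $u,v,w$ on a line that misses $z$.

Subtracting this constant from every $\tau_{uv}$, we get $\tau_{vw}\tau_{uv}=\tau_{uw}$. Then $\tau_{uw}\tau_{vu}\tau_{uv}=\tau_{uw}$, so $\tau_{vu}=\tau_{uv}^{-1}$. The maps $\tau_{uv}$ now define a $J$-invariant partition of $K$ into classes of size $m$, permuted regularly by $C$. As $L$ is perfect and commutes with $C$, it fixes each class. Hence $|Y|\leq m$, which proves the claim.

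\smallskip
So $K=Y\oplus C$, and $L$ acts on $K$ as a $2$-transitive group on the first coordinate. Let $H\leq Y$ have prime order. If $H\oplus C\neq A$, then $2$-transitivity and~\eqref{eq:outside} show that $(H,H\oplus C)$ is a wreath pair. It is proper, since $|H|\,|A:H\oplus C|\geq m$. Therefore $H=Y$ and $K=A$.
\end{proof}

\begin{theorem}\label{th:split}
We have $G\leq\prod_p\Sym(A_p)$.
\end{theorem}
\begin{proof}
Let $N_p$ be the normal closure of $A_p$ in $G$. It suffices to show that the orbits of $N_p$ are the cosets of $A_p$, for then the cosets of each $A_{p'}$ are also the orbits of a normal subgroup.

Let $q\neq p$ be a prime. By Lemma~\ref{lem:coprime} and Proposition~\ref{prop:comp}, $A_p$ centralizes both $O_q(G)$ and the product of the components with orbits of length $q$. Hence so does $N_p$. Thus $B=N_p\cap N_q$ centralizes $F(G)E(G)$, and so is an abelian subgroup of $F(G)$. Moreover $N_q$ centralizes $B_p$, and $N_p$ centralizes $B_{p'}$.

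For $a\in N_p$, the map $b\mapsto[a,b]B_{p'}$ is therefore a homomorphism $N_q\to B/B_{p'}$. It is trivial, because $N_q$ is generated by $q$-elements. Then, for $b\in N_q$, the map $a\mapsto[a,b]$ is a homomorphism $N_p\to B_{p'}$, and it is trivial for the same reason. Hence $[N_p,N_q]=1$, and $Q=A_{p'}$ is central in $J=N_pA$.

Let $x\in A_p$, let $O$ be its $J_0$-orbit, and let $H_x=\{y\in Q:x+y\in O\}$. This is a subgroup, and $O$ meets each coset of $Q$ in a coset of $H_x$ or not at all. We claim that
\begin{equation}\label{eq:Hx}
O\subseteq A_p+H_x.
\end{equation}
To prove this we pass to the action of $J$ on $A/H_x$, so that $H_x=0$, and use Schur's method~\cite[Theorem~23.9]{Wie}.

Let $T$ be a $J_0$-invariant set meeting each coset of $Q$ at most once, and let $\ell\neq p$ be a prime. The number of walks of length $\ell$ from $0$ to $z$ in $\Cay(A,T)$ is a $J_0$-invariant function of $z$. Modulo $\ell$, it equals the number of $t\in T$ with $\ell t=z$, which is $0$ or $1$. So $\ell T=\{\ell t:t\in T\}$ is $J_0$-invariant, and it again meets each coset of $Q$ at most once. Hence $eO$ is $J_0$-invariant for every positive integer $e$ prime to $p$. Take $e\equiv1\pmod{|A_p|}$ and $e\equiv0\pmod{|Q|}$. Then $x\in eO\subseteq A_p$, which gives~\eqref{eq:Hx}.

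For $g\in J$, let $c_g(z)$ be the $Q$-component of $g(z)-z$. This function is constant on the cosets of $Q$. By~\eqref{eq:diff} and~\eqref{eq:Hx}, $\Delta_xc_g$ takes values in $H_x$ for every $x\in A_p$. So Lemma~\ref{lem:module} applies, with $Y=Q$, to the group generated by the translates of $c_g$. It shows that $c_g$ is invariant under $A_p$, and hence is constant. Thus $J$ acts on $A/A_p$ by translations. As $N_p$ is generated by $p$-elements, it acts trivially on $A/A_p$.
\end{proof}

\begin{proposition}\label{prop:bound}
Let $d=64^rr$. For every prime $q$, the group $O_q(G)$ has order at most $|A_q|^{2d^2}$ and can be generated by $3d^2$ elements.
\end{proposition}
\begin{proof}
Let $B$ be a maximal abelian normal subgroup of the $q$-group $R=O_q(G)A_q$, and let $V=\{b\in B:b^q=1\}$. By Lemma~\ref{lem:coprime}, $A$ normalizes $V$, so the orbits of $V$ are the cosets of a subgroup $Y\leq A_q$. We show that $\dim V\leq d$.

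On an orbit $z+Y$, the group $V/V_z$ is regular and is normalized by $Y$. So $Y$ acts as an abelian regular $q$-group of affine permutations of the vector space $V/V_z$. By Lemma~\ref{lem:ring}, this space is a commutative algebra $\mathcal J$ with $(\mathcal J,\circ)\cong Y$. It is nilpotent because $Y$ is a $q$-group.

Suppose that $\mathcal J^e\neq0=\mathcal J^{e+1}$. Then $\mathcal J^{\lfloor e/2\rfloor+1}$ has zero multiplication and dimension at least $e/2$, so it gives an elementary abelian subgroup of $Y$ of at least this rank. Hence $e\leq2r$. Writing $I_Y$ for the augmentation ideal of $\FF_q[Y]$, we see that $I_Y^{2r}$ annihilates every $V/V_z$, and therefore annihilates $V$.

A module over a finite-dimensional local $\FF_q$-algebra has dimension at most the dimension of its socle times that of the algebra, by Nakayama's lemma applied to the dual. The algebra $\FF_q[Y]/I_Y^{2r}$ has dimension at most $\binom{3r}{r}\leq8^r$. Hence $\dim V\leq8^r\dim\cent VY$. By Lemma~\ref{lem:module}, $I^{2r}$ annihilates $\cent VY$, so in the same way $\dim\cent VY\leq8^r\dim\cent VA$. As $\cent VA\leq A$, we obtain $\dim V\leq d$.

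Thus $B$ has rank at most $d$. Its exponent is at most the length $|A_q|$ of the $R$-orbits, so $|B|\leq|A_q|^d$. Since $R/B$ embeds in $\Aut(B)$, we get $|R|\leq|B|^{d+1}$. Finally, a $q$-group of automorphisms of an abelian $q$-group of rank at most $d$ can be generated by $d(5d-1)/2$ elements~\cite[Lemma~7.44]{Rob}. So every subgroup of $R$ can be generated by $3d^2$ elements.
\end{proof}

\section{Abelian regular subgroups that are not normal}\label{sec:nonnormal}
The next theorem plays the role of~\cite[Theorems~3.2 and~3.3]{DSV}, but makes no assumption on the normalizer of $A$.

\begin{theorem}\label{th:minimal}
Let $A\leq G\leq\Sym(A)$ and suppose that $A$ is not normal in $G$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $G$ has a proper wreath pair;
\item[(b)] $A=Y\oplus C$, where $|Y|\geq5$ is prime, and $G$ contains a $2$-transitive subgroup of $\Sym(Y)$ acting on the first coordinate only;
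\item[(c)] there is a $G$-conjugate $B\neq A$ of $A$ such that $A$ and $B$ normalize each other;
\item[(d)] there is a non-affine permutation of $A$ that preserves every $G$-invariant digraph and is quadratic on the cosets of a subgroup of index $2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Each conclusion passes to overgroups, so we may take $G$ to be minimal. Then a proper subgroup containing a conjugate of $A$ normalizes that conjugate. In particular, $M=\nor GA$ is a maximal subgroup. We assume that (a), (b) and (c) fail.

Since (c) fails, any two distinct conjugates of $A$ generate $G$, and so they intersect in $Z=\Z G$. Hence $M$ is not normal, and $G$ is not nilpotent. Let $N$ be the core of $M$ in $G$ and let $X=A\cap N$. Then
\[Z\leq X<A\qquad\text{and}\qquad[N,A]\leq X.\]

By Proposition~\ref{prop:comp}, $G$ has no components, so $F=F(G)$ contains its centralizer. By Lemma~\ref{lem:coprime}, $FA<G$, and so $F\leq N$. If $X=Z$, then $[F,G]\leq Z$. The three subgroups lemma then gives $[G,G]\leq\cent GF\leq F$, and $G$ is nilpotent. Therefore $X>Z$.

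Fix $g\in G\setminus M$, and put $A'=gAg^{-1}$, $X'=gXg^{-1}$ and $W=XX'$. Both $X$ and $X'$ are normal in $N$. The group $W$ is normalized by $A$ and $A'$, so it is the normal closure of $X$ in $G$ and does not depend on $g$. We use a bar for images in $\ov W=W/Z$. As $[X,X']\leq X\cap X'=Z$, we have
\[\ov W=\ov X\oplus\ov{X'}.\]
Call the $G$-conjugates of $\ov X$ the \emph{axes}. They correspond bijectively to the conjugates of $A$, and any two of them are complementary in $\ov W$.

The group $A$ centralizes $\ov X$ and $\ov W/\ov X$. Let $a\in A\setminus X$. Then $a$ fails to normalize some conjugate $A''$ of $A$, and so $\langle a,A''\rangle=G$. A vector in the axis of $A''$ fixed by $a$ is fixed by $G$, so it lies in every axis and is zero. Hence $\cent{\ov W}a=\ov X$, and $a-1$ induces an isomorphism $\ov W/\ov X\to\ov X$.

Thus $A/X$ embeds in $\mathrm{Hom}(\ov W/\ov X,\ov X)$, with every non-zero element mapping to an isomorphism. It follows that $A/X$ and $\ov W$ are elementary abelian $p$-groups for some prime $p$, and that
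\[q:=|A:X|\leq|\ov X|.\]

We use a tilde for images in $\widetilde G=G/\cent G{\ov W}$. So $\widetilde A\cong A/X$ and $\widetilde G=\widetilde A\widetilde G_0$. Call the non-identity elements of the conjugates of $\widetilde A$ \emph{elations}. The conjugates of $X$ are semiregular and contain $Z$. Hence the image $\ov{W_z}\cong W_z$ of a point-stabilizer meets every axis trivially. Since an elation is a $p$-element whose fixed space is an axis,
\begin{equation}\label{eq:key}
\text{if an elation preserves $\ov{W_z}$ for some $z\in A$, then $W_0=1$.}
\end{equation}

\smallskip
\noindent\textsc{Claim 1.} If $p$ is odd, then $W_0=1$.
\smallskip

Given two elations $a$ and $b$ with distinct axes, we can write $\ov W=U\oplus U$ in such a way that
\[a=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad b=\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad t\in\mathrm{GL}(U).\]
Note that $ab+(ab)^{-1}$ acts as $2+t$ on both summands. Let $U_1$ be an irreducible $\langle t\rangle$-submodule of $U$, which we identify with a field $\FF$. By Dickson's theorem~\cite[Theorem~2.8.4]{Gor}, the group induced by $\langle a,b\rangle$ on $U_1\oplus U_1=\FF^2$ is $\SL(2,\FF)$, or else $p=3$ and it is $\SL(2,5)$.

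In both cases there is a conjugate $b_1$ of $a$ in $\langle a,b\rangle$ such that, on $\FF^2$, the fixed lines of $a$ and $b_1$ differ and $ab_1$ has trace in $\FF_p$. (In the second case, take $a$ and $b_1$ to generate $\SL(2,3)$ on $\FF^2$.) Starting again with $b_1$ in place of $b$, we may assume that $t$ has an eigenvalue in $\FF_p$. Replacing $b$ by a power, we may assume that this eigenvalue is $1$. The axes $\{(u,u):u\in U\}$ and $\{(u,tu):u\in U\}$ now meet non-trivially, so they coincide and $t=1$.

Thus $\langle a,b\rangle\cong\SL(2,p)$, and $\ov W$ is a direct sum of natural modules for this group. A Sylow $2$-subgroup $\Sigma$ of $\langle a,b\rangle$ is absolutely irreducible on the natural module, so $a$ lies in the $\FF_p$-span of $\Sigma$. As $|\widetilde G:\widetilde G_0|$ is odd, $\Sigma$ lies in some $\widetilde G_z$. So $\Sigma$ preserves $\ov{W_z}$, and hence so does $a$. The claim follows from~\eqref{eq:key}.

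\smallskip
\noindent\textsc{Claim 2.} If $W_0\neq1$, then $q=2$.
\smallskip

By Claim~1, $p=2$. Let $a\in\widetilde A$ and $b\in\widetilde{A'}$ be elations, and suppose that $ab$ has even order. A Sylow $2$-subgroup of the dihedral group $\langle a,b\rangle$ containing $a$ is generated by $a$ and a conjugate of $b$. It fixes a non-zero vector, so these two elations have the same axis, and it lies in $\widetilde A$. Hence the involution of $\langle ab\rangle$ lies in $\widetilde A$. By symmetry it lies in $\widetilde{A'}$, which is absurd. So $ab$ has odd order. It follows that all elations are conjugate in $\widetilde G$.

By~\eqref{eq:key}, $\widetilde G_0$ lies in a maximal subgroup of $\widetilde G$. Let $P$ be the primitive group induced on the cosets of that subgroup. In this action $\widetilde A$ is transitive, and it is faithful because all elations are conjugate. So we may view $\widetilde A$ as a regular subgroup of $P$.

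Suppose that $P$ is not of affine type. By Theorem~\ref{th:Li}, $P$ contains $\Alt(m)^l$ with $m\geq8$ a power of $2$, and $\widetilde A=X_1\times\cdots\times X_l$. Take a subgroup of index $2$ in $\widetilde A$ containing $X_2,\ldots,X_l$, and consider the partition into its two orbits. The stabilizer of this partition is a proper subgroup of $P$. It contains $\widetilde A$ and a $3$-cycle on the first coordinate. The latter does not normalize $\widetilde A$, because its number $(m-3)m^{l-1}$ of fixed points is not a power of $2$. This contradicts the minimality of $G$.

So $P$ is of affine type. The $2$-group $\widetilde A$ centralizes a non-identity element of the socle, and therefore contains it. Hence all elations lie in the socle. As they generate $P$, the group $P$ is abelian and $q=2$. This proves the claim.

\smallskip
Suppose that $W_0\neq1$. Then $W$ is intransitive, since $\widetilde G_0\neq\widetilde G$. By Claim~2, its orbits are the two cosets of $X$. We apply Lemma~\ref{lem:quad} with $K=X$, noting that $g_a\in X'\leq M$ for $a\in X$. For $c\in X$, the function $\Delta_cg(x)=g_c(g(x))-g(x)$ takes values in $X$. Moreover $\nu_{g_a}(X)\leq[X',X]\leq Z$ and $\nu_{g_b}(Z)=0$. So $g$ is quadratic on the cosets of $X$, and (d) holds.

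From now on, $W_0=1$. Then $|X|\,|\ov X|=|W|\leq|A|=q|X|$. Hence $|\ov X|=q$, the group $W$ is regular, and $\widetilde G=\widetilde G_0$.

\smallskip
\noindent\textsc{Claim 3.} $\widetilde G=\SL(2,q)$ in its natural action on $\ov W$, $q\in\{2,4\}$, and $W$ is abelian.
\smallskip

The axis $\ov X$ and the $q$ images of $\ov{X'}$ under $\widetilde A$ form a spread of $\ov W$, and so define a translation plane of order $q$. Together with the translations of this plane, $\widetilde A$ provides all possible elations whose centre is the point at infinity of $\ov X$. The same holds for $\ov{X'}$. So the dual plane is a translation plane with respect to two distinct lines. A finite plane with this property is Desarguesian~\cite[Chapter~VI]{HP}. Thus we can identify $\ov W$ with $\FF_q^2$ so that $\widetilde A$ and $\widetilde{A'}$ are the upper and lower unitriangular groups. This gives the first assertion.

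Let $\omega$ generate $\FF_q^*$, and let $h\in G_0$ induce $\mathrm{diag}(\omega,\omega^{-1})$. It fixes the axis $\ov X$, so it normalizes $A$. It acts on $A/X\cong\widetilde A$ as multiplication by $\omega^2$, and on $W/X$ as multiplication by $\omega^{-1}$. These two abelian groups act regularly on the cosets of $X$ and commute there, so they induce the same permutation group. Hence $\omega^2$ and $\omega^{-1}$ are conjugate over $\FF_p$, that is, $q-1$ divides $p^j+2$ for some $j$ with $1\leq p^j<q$. This forces $p=2$ and $q\leq4$.

Finally, suppose that $W$ is not abelian. Then $y=\nu_w(x)\neq0$ for some $w\in X'$ and $x\in X\setminus Z$. Here $y\in Z$ and $x\sim x+y$. Since $W$ is regular and $G_0$ is transitive on $\ov W\setminus\{0\}$, the group $G_0$ is transitive on the non-zero cosets of $Z$ in $A$. It also commutes with $Z$. So $(\langle y\rangle,Z)$ is a wreath pair with $|A:Z|=q^2\geq4$, a contradiction. This proves the claim.

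\smallskip
For $w\in W$ we now have $\nu_w(A)\leq X$ and $\nu_w(X)=0$. By Lemma~\ref{lem:quad}, $g$ is quadratic on the cosets of $X$, so (d) holds if $q=2$.

It remains to treat $q=4$. Apply Lemma~\ref{lem:ring} with $B=W$, and identify $W$ with $(A,\circ)$. The group $G_0$ consists of automorphisms of $(A,\circ)$ and contains the maps $x\mapsto x+ux$. The ring has annihilator $X=A\cap W$, and $A^2\leq X$. Since $2A\leq X$, we have $2A^2=0$.

The maps $x\mapsto x+ux$ induce the elements of $\widetilde A$ on $\ov W$. So the product induces a non-zero symmetric map $\ov W/\ov X\times\ov W/\ov X\to\ov X$ that is $\FF_4$-linear in one variable, and hence in both. Write $\hat x$ for the image of $x$ in $\ov W/\ov X=\FF_4$. We can then scale the $\widetilde G$-invariant alternating form $\delta$ on $\ov W$ so that
\[\delta(x,yz)=\hat x\hat y\hat z\qquad\text{for all }x,y,z\in A.\]
For $e\in A$ with $e\circ e=0$, define $\tau_e(x)=x\circ e$ if $\Tr\delta(x,e)=1$, and $\tau_e(x)=x$ otherwise. Here $\Tr$ is the trace from $\FF_4$ to $\FF_2$. The map $\tau_e$ is an automorphism of $(A,\circ)$.

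Let $u_1,u_2,u_3$ represent the non-zero cosets of $X$, and let $e=u_1u_2$. Then $\delta(x,e)=\hat x/\hat u_3$. So $\tau_e$ fixes $X$ and $u_3+X$ pointwise, maps $x\in u_1+X$ to $x+u_2x$, and maps $x\in u_2+X$ to $x+u_1x$. Thus $\tau_e$ preserves every $G_0$-orbit. As $W$ is a regular subgroup of $G$, it follows that $\tau_e$ preserves every $G$-invariant digraph.

Conjugating by a suitable element of $G_0$, we find $f\notin X$ with $f\circ f=0$ such that $\tau_f$ has the same property. The map $\tau_f$ normalizes $W$ but not $X=A\cap W$, so it is not affine.

Let $K=X+\langle f\rangle$, a subgroup of index $2$, and let $\xi(x)=\Tr\delta(x,f)$. We have $\xi(x+y)=\xi(x)+\xi(y)+\xi(xy)$ and $\xi(f^2)=\Tr(\hat f^3)=0$. Hence $\xi$ is an affine function on each coset $z+K$. Let $\eta:K\to\FF_2$ be the homomorphism with kernel $X$, and regard $\xi$ and $\eta$ as taking the integer values $0$ and $1$. Since $f^2=-2f$, for $k\in K$ and $x=z+k$ we have
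\[\tau_f(x)-x=\xi(x)(f+fx)=\bigl(\xi(x)-2\xi(x)\eta(k)\bigr)(f+fz).\]
Modulo $4$, the second differences of both $\xi$ and $2\xi\eta$ along $K$ are constant on $z+K$. As $4(f+fz)=0$, the map $\tau_f$ is quadratic on the cosets of $K$, and (d) holds.
\end{proof}

\section{Applications to Cayley digraphs}\label{sec:app}
In this section $\Gamma=\Cay(A,S)$ and $G=\Aut(\Gamma)$. Since $S$ is $G_0$-invariant, a proper wreath pair for $G$ makes $\Gamma$ a proper generalized wreath digraph. For the same reason, if $G$ satisfies Theorem~\ref{th:minimal}(b), then $\Gamma$ is of deleted wreath type.

\begin{proof}[Proof of Theorems~$\ref{th:odd}$ and~$\ref{th:all}$]
We first show that each condition gives a non-affine automorphism.

Let $\Gamma$ be a proper generalized wreath digraph with respect to $H=\langle h\rangle$ and $K$. The map fixing $K$ pointwise and adding $h$ to all other vertices is an automorphism. It is affine only if $|A:K|=2=|H|$, which is excluded.

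If $\Gamma$ is of deleted wreath type, then $\Sym(L)\leq G$. A transposition of $L$ is not affine, because its number $(|L|-2)|K|$ of fixed points does not divide $|A|$.

In case (3) of Theorem~\ref{th:odd}, the map $g(x)=x+x^2/2$ has inverse $x\mapsto x-x^2/2$ and is not affine. It is an automorphism because
\[g(x+s)-g(x)=s+s(x+s/2)\in s+sA.\]

Conversely, let $\Gamma$ be non-normal and apply Theorem~\ref{th:minimal}. Cases (a) and (b) give conditions (1) and (2). Case (d) occurs only when $|A|$ is even, and gives condition (3) of Theorem~\ref{th:all}.

In case (c), let $B=gAg^{-1}$ with $g\in G$. Lemma~\ref{lem:ring} gives a commutative ring with $A^3=0$, and $A^2\neq0$ because $B\neq A$. The maps $x\mapsto x+ux$ lie in $G_0$, so $s+sA\subseteq S$ for every $s\in S$. Moreover $g$ is not affine, and by Lemma~\ref{lem:quad} it is quadratic on $A$. So condition (3) of both theorems holds.
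\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:two}$]
Suppose that $\Gamma$ is neither a proper generalized wreath digraph nor of deleted wreath type.

Let $A$ have odd order and rank at most $2$, and suppose that there is a ring as in Theorem~\ref{th:odd}(3). Multiplying the product by an integer, we may assume that $A^2$ has prime exponent $p$. Let $X$ be the annihilator. Then $A^2\leq X$, and both $A^2$ and $U=A/X$ have dimension at most $2$ over $\FF_p$. It suffices to find $0<H\leq X\leq K<A$ with $H\leq xA$ for all $x\notin K$, since then $\Gamma$ is a generalized wreath digraph.

If $|A^2|=p$, take $H=A^2$ and $K=X$. Otherwise $\dim U=2$, and $A^2$ is the quotient of the symmetric square of $U$ by a line $\langle\varphi\rangle$. Then $xA=A^2$ unless the image of $x$ in $U$ is zero or divides $\varphi$. If $\varphi=uv$ with $u$ and $v$ independent, take $H=\langle u^2\rangle$ and $K/X=\langle v\rangle$. In the remaining cases, the exceptional $x$ form a proper subgroup $K$ and we take $H=A^2$. So no such ring exists, and $\Gamma$ is normal.

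Now assume the hypothesis on $\Aut(A,S)$. Suppose that $O_p(G)\not\leq A$ for some prime $p$, which necessarily divides $|A|$. By Lemma~\ref{lem:coprime}, $R=O_p(G)A$ is nilpotent, so $\nor RA>A$. The stabilizer of $0$ in $\nor RA$ is then a non-trivial normal $p$-subgroup of $\Aut(A,S)$, a contradiction. Hence $F(G)\leq A$. By Proposition~\ref{prop:comp}, $G$ has no components, so $F(G)$ contains its centralizer. Therefore $A=F(G)$ is normal in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:structure}$]
The group $G$ has no proper wreath pair, so part (1) is Theorem~\ref{th:split}.

Let $T_1,\ldots,T_k$ be the components of $G$, and let $A=L_i\oplus C_i$ be the decomposition given by Proposition~\ref{prop:comp} for $T_i$. As $T_i$ is $2$-transitive on $L_i$, we have $\Sym(L_i)\leq G$. Since $T_i$ is subnormal, $T_i=\Alt(L_i)$. For $j\neq i$ it follows that $L_j\leq T_j\cap A\leq\cent A{T_i}=C_i$. Hence $A=L_1\oplus\cdots\oplus L_k\oplus C$, where $C=\bigcap_iC_i$.

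The cosets of $L_i$ are the orbits of $T_i$, and the cosets of $C_i$ are the classes of points with the same stabilizer in $T_i$. So $T_i$ determines $\Sym(L_i)$, and $\Sigma=\prod_i\Sym(L_i)$ is normal in $G$.

At most $r$ of the $L_i$ have any given order. So the kernel $G_*$ of the action of $G$ on $\{T_1,\ldots,T_k\}$ has index at most $(r!)^{\log_2n}$. Since $\Aut(T_i)=\Sym(L_i)$, we have $G_*=\Sigma\times\cent G{E(G)}$. The second factor acts on $F=F(G)$ with kernel $\Z F$.

Let $d=64^rr$. By Proposition~\ref{prop:bound}, $|F|\leq n^{2d^2}$ and $F$ can be generated by $3d^2$ elements. Therefore
\[|G:\Sigma|\leq n^{\log_2(r!)}\,|F|\,|\Aut(F)|\leq n^{\log_2(r!)+2d^2(3d^2+1)},\]
which proves part (2).
\end{proof}

\begin{thebibliography}{99}
\bibitem{BaGo} L.~Babai and C.~D.~Godsil, On the automorphism groups of almost all Cayley graphs, \emph{European J. Combin.} \textbf{3} (1982), 9--15.

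\bibitem{BFSX} Y.-G.~Baik, Y.-Q.~Feng, H.-S.~Sim and M.-Y.~Xu, On the normality of Cayley graphs of abelian groups, \emph{Algebra Colloq.} \textbf{5} (1998), 297--304.

\bibitem{BDM} S.~Bhoumik, E.~Dobson and J.~Morris, On the automorphism groups of almost all circulant graphs and digraphs, \emph{Ars Math. Contemp.} \textbf{7} (2014).

\bibitem{CDS} A.~Caranti, F.~Dalla Volta and M.~Sala, Abelian regular subgroups of the affine group and radical rings, \emph{Publ. Math. Debrecen} \textbf{69} (2006), 297--308.

\bibitem{ATLAS} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker and R.~A.~Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.

\bibitem{DK} E.~Dobson and I.~Kov\'acs, Automorphism groups of Cayley digraphs of $\mathbb Z_p^3$, \emph{Electron. J. Combin.} \textbf{16} (2009), R149.

\bibitem{DSV} E.~Dobson, P.~Spiga and G.~Verret, Cayley graphs on abelian groups, \emph{Combinatorica} \textbf{36} (2016), 371--393.

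\bibitem{DW} E.~Dobson and D.~Witte, Transitive permutation groups of prime-squared degree, \emph{J. Algebraic Combin.} \textbf{16} (2002), 43--69.

\bibitem{EP} S.~Evdokimov and I.~Ponomarenko, Characterization of cyclotomic schemes and normal Schur rings over a cyclic group, \emph{St. Petersburg Math. J.} \textbf{14} (2003), 189--221.

\bibitem{Gor} D.~Gorenstein, \emph{Finite Groups}, 2nd ed., Chelsea, New York, 1980.

\bibitem{Hering} C.~Hering, On shears of translation planes, \emph{Abh. Math. Sem. Univ. Hamburg} \textbf{37} (1972), 258--268.

\bibitem{HP} D.~R.~Hughes and F.~C.~Piper, \emph{Projective Planes}, Springer, New York, 1973.

\bibitem{LM} K.~H.~Leung and S.~H.~Man, On Schur rings over cyclic groups, II, \emph{J. Algebra} \textbf{183} (1996), 273--285.

\bibitem{Li03} C.~H.~Li, The finite primitive permutation groups containing an abelian regular subgroup, \emph{Proc. London Math. Soc.} (3) \textbf{87} (2003), 725--747.

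\bibitem{Li05} C.~H.~Li, Permutation groups with a cyclic regular subgroup and arc transitive circulants, \emph{J. Algebraic Combin.} \textbf{21} (2005), 131--136.

\bibitem{MS} J.~Morris and P.~Spiga, Asymptotic enumeration of Cayley digraphs, \emph{Israel J. Math.} \textbf{242} (2021), 401--459.

\bibitem{Muz} M.~Muzychuk, An elementary abelian group of large rank is not a CI-group, \emph{Discrete Math.} \textbf{264} (2003), 167--185.

\bibitem{Ostrom} T.~G.~Ostrom, Linear transformations and collineations of translation planes, \emph{J. Algebra} \textbf{14} (1970), 405--416.

\bibitem{Rob} D.~J.~S.~Robinson, \emph{Finiteness Conditions and Generalized Soluble Groups, Part 2}, Springer, Berlin, 1972.

\bibitem{Wie} H.~Wielandt, \emph{Finite Permutation Groups}, Academic Press, New York, 1964.

\bibitem{XZ} B.~Xia and S.~Zheng, Asymptotic enumeration of graphical regular representations, \emph{Proc. London Math. Soc.} (3) \textbf{127} (2023), 1424--1450.

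\bibitem{Xu} M.-Y.~Xu, Automorphism groups and isomorphisms of Cayley digraphs, \emph{Discrete Math.} \textbf{182} (1998), 309--319.
\end{thebibliography}

\end{document}
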